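\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quadruple points and critical dimensions of charged AdS black holes\\
in Lovelock gravity's rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the phases of charged spherical AdS black holes in
Lovelock gravity's rainbow of order $N$, for the one-parameter family of
binomial couplings. Ordinary Lovelock gravity is a special case. For the third
order theory with a Born-Infeld field, we prove that the largest number of
coexisting black hole phases is two in $d=7$, three in $d=8$, four in
$9\le d\le12$ and two in $d\ge13$. Quadruple points exist at every order
$N\ge3$, and never at $N=2$. We also determine, at every order, the dimensions
in which the critical point is unique for all charges and nonlinearity
parameters. They are $d=2N+1$, together with $d>7,12,30$ for $N=2,3,4$,
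respectively. Every other dimension admits a triple point. For the Maxwell
field the same statement holds with $7$ replaced by $6$, and we find the exact
number of critical points at every charge.
\end{abstract}

\maketitle

\section{Introduction}

When the cosmological constant is regarded as a pressure \cite{KRT}, a charged
AdS black hole behaves like a van der Waals fluid \cite{KM}. Higher curvature
terms and nonlinear electrodynamics can add further phases, and it is natural to
ask how many phases a given theory supports. Hendi, Dehghani and Faizal
\cite{HDF} constructed the black holes of third order Lovelock gravity's
rainbow with a Maxwell or Born-Infeld (BI) field, with both higher curvature
couplings fixed by one constant $\alpha$. They examined stability and
criticality numerically for sample parameters, and reported a single van der
Waals transition.

Several related cases are known. Without charge, this theory has one critical
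point in $d=7$, two in $8\le d\le11$, a degenerate solution of the criticality
conditions in $d=12$, and none beyond \cite{XXZ}. The BI case was studied in
$d=7$ in Ref.~\cite{MoLiu}. Triple points were found numerically for
Gauss-Bonnet black holes in $d=6$ with Maxwell \cite{WeiLiu,FKMS} or BI
\cite{SMMH} charge, and for third order Lovelock-Maxwell black holes in $d=8$
\cite{FKMS}. The critical points of Gauss-Bonnet-Maxwell black holes were
recently counted in all dimensions \cite{XiaXu}. Quadruple points have been
obtained by adjusting several electromagnetic couplings \cite{TWM}, several
angular momenta \cite{WMrot}, or the three independent couplings of fourth order
Lovelock-Maxwell gravity \cite{WM}. The last work raised the possibility that
fewer Lovelock couplings suffice.

In this paper we show that the BI theory of Ref.~\cite{HDF}, with its single
Lovelock parameter, already has quadruple points, and that it has them exactly
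when $9\le d\le12$. We obtain the largest numbers of critical points and of
coexisting phases in every dimension at second and third order
(Table~\ref{tab:main}). At arbitrary order we find all dimensions with a triple
point, settle the Maxwell case, and give a range of dimensions in which the
largest number of coexisting BI phases is exactly four.

Section~\ref{sec:model} presents the solutions, their thermodynamics and their
stability condition. Critical points are counted in Sec.~\ref{sec:pv}. Triple
and quadruple points are constructed in Sec.~\ref{sec:coex}. The last section
summarizes the results and states what remains open.

\section{Lovelock-Maxwell and Lovelock-BI gravity's rainbow\label{sec:model}}

Let $N\ge2$ and $d\ge2N+1$, and write
\begin{equation}
n=d-2,\qquad m=2N-1,\qquad \nu=N-1,\qquad A=d-3,\qquad B=d-2N-1 .
\end{equation}
Thus $n=m+B=A+1$. The Lagrangian is
\begin{equation}
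\mathcal L=-2\Lambda+\sum_{k=1}^N\alpha_k\mathcal L_k
+4\beta^2\left(1-\sqrt{1+\frac{F_{\mu\nu}F^{\mu\nu}}{2\beta^2}}\right),\qquad
\alpha_k\prod_{j=3}^{2k}(d-j)=\frac1N\binom Nk\alpha^{k-1},
\end{equation}
where $\mathcal L_k$ are the Euler densities and $\alpha>0$. The Maxwell theory
is the limit $\beta\to\infty$. For $N=2$ this is the general Gauss-Bonnet theory
with positive coupling, and for $N=3$ it is the theory of Ref.~\cite{HDF}.
Couplings of this type were used for hyperbolic horizons in Ref.~\cite{DKKM}.

We take the spherical rainbow metric \cite{MS}
\begin{equation}
ds^2=-\frac{\Psi}{f(\varepsilon)^2}dt^2+\frac1{g(\varepsilon)^2}
\left(\frac{dr^2}{\Psi}+r^2d\Omega_n^2\right).
\end{equation}
As in Ref.~\cite{HDF}, the probe energy is held fixed, so $f$ and $g$ are
positive constants. In the coordinates $t/f$ and $R=r/g$, the field equations
reduce to the standard form \cite{Wheeler,Cai,DAH}
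\begin{equation}
\frac{d}{dR}\left[R^{n+1}\frac{(1+\alpha\psi)^N-1}{N\alpha}\right]
=R^n\left(\frac{2\Lambda}{n}+\rho\right),\qquad \psi=\frac{1-\Psi}{R^2},\qquad
\rho=\frac{4\beta^2}{n}\left(\sqrt{1+\frac{q^2}{\beta^2R^{2n}}}-1\right).
\end{equation}
Our $q>0$ is the charge parameter of Ref.~\cite{HDF} multiplied by $fg^{1-n}$.
The solution is
\begin{equation}
\Psi=1+\frac{R^2}{\alpha}\left(1-\left[1+\frac{2N\alpha\Lambda}{n(n+1)}
+\frac{N\alpha}{R^{n+1}}\left(\mu-\int_R^\infty\rho(s)s^nds\right)
\right]^{1/N}\right).\label{metric}
\end{equation}

\subsection{Thermodynamics of the black holes}

With $V_n$ the area of the unit sphere, the mass, charge, temperature and Wald
entropy are
\begin{equation}
M=\frac{nV_n\mu}{16\pi f},\qquad Q=\frac{V_nq}{4\pi},\qquad
T=\frac{\partial_R\Psi(R_+)}{4\pi f},\qquad
S=\frac{nV_n}{4}\int_0^{R_+}s^{n-1}\left(1+\frac\alpha{s^2}\right)^{\nu}ds .
\end{equation}
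We work at fixed charge, put $P=-\Lambda/8\pi$, and introduce
\begin{equation}
u=\frac{\sqrt\alpha}{R_+},\quad x=u^2,\quad \tau=4\pi\sqrt\alpha fT,\quad
p=\frac{16\pi\alpha P}{n},\quad c=\frac{4q^2}{\alpha^{n-1}},\quad
\lambda=\frac{q^2}{\beta^2\alpha^n},\quad y=\lambda x^n.\label{red}
\end{equation}
The rainbow functions enter only through this change of variables. The
parameters $c>0$ and $\lambda\ge0$ are independent, and $\lambda=0$ is the
Maxwell theory. The formula for $T$ gives the equation of state
\begin{equation}
p=\mathcal P(u,\tau)\equiv\left(\tau u-a-\frac{Bx}{N}\right)(1+x)^\nu+a
+c\int_0^u\frac{v^{2n-1}dv}{\sqrt{1+\lambda v^{2n}}},\qquad a=\frac{d-1}{N}.
\label{eos}
\end{equation}

Let $G(u)=16\pi f(M-TS)/(nV_n\alpha^{(n-1)/2})$, regarded as a function of the
horizon radius at given $\tau>0$ and $p$. Differentiating the condition
$\Psi(R_+)=0$, we get
\begin{equation}
G'(u)=u^{-n-2}\left[\mathcal P(u,\tau)-p\right].\label{G}
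\end{equation}
The black holes are therefore the stationary points of $G$, which is the first
law at fixed $Q$ and $P$. By a \emph{phase} we mean a global minimizer of $G$ on
$0<u<\infty$. A triple or quadruple point has three or four distinct phases at
the same $\tau$ and $p$. Phases have $p>0$, because otherwise $G\to-\infty$ as
$u\to0$.

A phase describes a black hole with a regular exterior provided that $p<a$,
which is the maximal pressure condition of Ref.~\cite{FKMS}. Indeed, $G$ is
minimal and $S$ increases with the radius, so $M$ is larger at all larger radii,
and the horizon is the outermost one. The coefficient of $R^{-n-1}$ in
Eq.~(\ref{metric}) is positive at the horizon and increases outwards. Hence the
square bracket exceeds $1-p/a>0$ throughout the exterior.

\subsection{Thermal stability of the black holes}

Differentiating Eq.~(\ref{eos}), we find
\begin{equation}
\partial_u\mathcal P=D(u)\left[\tau-\sigma(u)\right],\qquad
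D=(1+x)^{N-2}(1+mx),\label{spin}
\end{equation}
where the spinodal temperature is
\begin{equation}
\sigma=\sigma_0-c\,\theta,\qquad \sigma_0=\frac{2u(A+Bx)}{1+mx},\qquad
\theta=\frac{u^{2n-1}}{D\sqrt{1+y}} .
\end{equation}
The heat capacity $C_Q$ has the sign of $\tau-\sigma$, and every phase has
$\tau\ge\sigma$. A dot will denote $u\,d/du$. Then
\begin{equation}
\frac{\dot\theta}{\theta}=\gamma\equiv h+w,\qquad h=B+e,\qquad
e=\frac{m-3}{1+x}+\frac{2}{1+mx},\qquad w=\frac{n}{1+y}.
\end{equation}
In particular $\theta$ is increasing. The function $\sigma$ is positive for
small $u$. It is negative for large $u$, except when $B=1$ and
$c\le2\sqrt\lambda$. For $B\ge1$ we have $\dot\sigma_0/\sigma_0<1<\gamma$, so
$\theta/\sigma_0$ increases and the set where $\sigma>0$ is an interval.

We will need a test for $p<a$. Suppose that the maximum of $\sigma$ on $(0,u_c]$
is attained at $u_c$, and consider a black hole with $u\le u_c$ and
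$\tau\le\sigma(u_c)$. By Eq.~(\ref{spin}) and the monotonicity of $\theta$,
\[
p\le\mathcal P(u_c,\sigma(u_c))\le\int_0^{u_c}D\,[\sigma_0(u_c)-\sigma_0]\,du
=a+\left(u_c\sigma_0(u_c)-a-\frac{Bx_c}{N}\right)(1+x_c)^\nu .
\]
Therefore
\begin{equation}
p<a\qquad\text{whenever}\qquad (x_c-1)(A+Bx_c)<2(1+mx_c).\label{pmax}
\end{equation}

\section{PV criticality of Lovelock gravity's rainbow\label{sec:pv}}

We call any solution of $\partial_u\mathcal P=\partial_u^2\mathcal P=0$ a
critical point, whatever its pressure or stability. Our upper bounds therefore
survive any physical restriction. Critical points are the stationary points of
$\sigma$. As was done for Gauss-Bonnet-Maxwell black holes in
Ref.~\cite{XiaXu}, we solve this condition for the charge:
\begin{equation}
\dot\sigma=\dot\theta\,(F-c),\qquad
F=\frac{\dot\sigma_0}{\dot\theta}
=\frac{2K\,(1+x)^\nu(1+y)^{3/2}}{x^{n-1}(L_1+yL_0)} .\label{F}
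\end{equation}
Here $\dot\sigma_0=2uK/(1+mx)^2$, and
\begin{align}
K&=A-(mA-3B)x+mBx^2,\\
L_0&=A+[(m+1)B+(m-1)(m-2)]x+mBx^2,\qquad L_1=L_0+n(1+x)(1+mx).
\end{align}
We define
\begin{equation}
\chi=\frac{2xK'}{K}-4,\qquad
\kappa=\frac{\ddot\sigma_0}{\dot\sigma_0}=1+\chi+\frac4{1+mx},\qquad
H=-\dot h=\frac{2(m-3)x}{(1+x)^2}+\frac{4mx}{(1+mx)^2},
\end{equation}
and note that $0<H\le\min(\nu,2e)$. Since $\dot w=-2w(n-w)$, we have
$\dot F/F=\Delta/\gamma$, where
\begin{equation}
\Delta(x,w)=(\kappa-\gamma)\gamma+H+2w(n-w)
=-3w^2+(2n-2h+\kappa)w-h(h-\kappa)+H.\label{Delta}
\end{equation}

The discriminant of $K$ is $(mA-B)(mA-9B)$. For $B\ge1$, it follows that $K$ has
roots $0<x_1\le x_2$ precisely when
\begin{equation}
mA\ge9B\qquad\Longleftrightarrow\qquad(5-N)\,d\le6(N+1).\label{window}
\end{equation}
This reads $d\le6,12,30$ for $N=2,3,4$, and it always holds for $N\ge5$. The
smaller root is at most the harmonic mean of the two, so
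$x_1\le2A/(mA-3B)\le3/m\le1$. For $B=0$ we set $x_1=1/m$ and $x_2=\infty$. We
write $u_i=\sqrt{x_i}$.

\subsection{The outer critical point\label{sec:outer}}

Assume Eq.~(\ref{window}), with $B\ge0$, and let $0<x<x_1$. Put
$J=n-1-h=(m-3)x/(1+x)+2mx/(1+mx)$, so that $H\le2J$. We have
\[
\frac{2xK'}{K}\le-2x\left(\frac1{x_1}+\frac1{x_2}\right)
=-2x\left(m-\frac{3B}{A}\right)\le-2(m-3)x .
\]
Hence $\kappa\le1-2J$, and Eq.~(\ref{Delta}) gives
\[
\Delta\le-3w^2+3w-(h-1)(h+2J)\le\tfrac34-(h-1)(h+2J).
\]
This is negative if $h>3/2$. That inequality holds for $B\ge1$ because $mx<3$,
and for $B=0$, $N\ge3$ because $mx<1$. In the remaining case $B=0$, $N=2$, we
have $1<h<2$, $J=3xh=2-h$ and $\kappa\le1-2J-6x$. Then
$\Delta\le\frac34-(h-1)(4-h)-2(2-h)\le\frac34-2$.

Thus $F$ decreases from $\infty$ to $0$ on $(0,x_1)$, while $F\le0$ between the
roots. There is exactly one critical point with $x\le x_2$. It is a
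nondegenerate maximum of $\sigma$ with $x<x_1$, and we call it the outer critical
point. In $d=2N+1$ there is no other.

\subsection{Dimensions with a single critical point\label{sec:single}}

Suppose now that Eq.~(\ref{window}) fails. Then $K>0$ and $B\ge2$, and $F$ runs
from $\infty$ at $u=0$ to $0$ at infinity. The critical point is unique if
$\Delta<0$ everywhere. Since $\Delta$ increases with $\kappa$, it suffices to
find $\bar\kappa\ge\kappa$ such that
\begin{equation}
(2m-2e+\bar\kappa)^2<12\left[h(h-\bar\kappa)-\nu\right].\label{disc}
\end{equation}
Let $\omega=mA/B\in(m,9)$. Then $K=A(1-2\xi\cos\phi+\xi^2)$, with
$\xi=mx/\sqrt\omega$ and $\sin^2\phi=(\omega-1)(9-\omega)/4\omega$. The last
quantity increases with $B$, and
\begin{equation}
\chi+2=\frac{2(\xi^2-1)}{1-2\xi\cos\phi+\xi^2}\le\frac2{\sin\phi}.
\end{equation}
Treating $\xi\le1$ and $\xi>1$ separately, we obtain
\[
\kappa\le\max\left\{3,\ 3+\frac2{\sin\phi}-\frac{4\sqrt m}{1+\sqrt m}\right\}.
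\]

For $N=4$ and $B\ge22$, we have $\sin^2\phi\ge87/4312$ and may take
$\bar\kappa=17$. Inequality (\ref{disc}) follows from $31^2<12(22\cdot5-3)$.

For $N=3$ and $B\ge7$, we have $\sin^2\phi\ge96/385$ and may take
$\bar\kappa=4.25$. The inequality follows from $14.25^2<12(7\cdot2.75-2)$.

For $N=3$ and $B=6$, we have $\chi=(32x-20)/(15x^2-16x+5)<3.3$. If $x\le5/8$,
then $\kappa\le3$: use $K'<0$ for $x\le1/5$ and $\chi\le0$ otherwise. This
suffices, since $13^2<12\cdot16$. If $x\ge5/8$, then $e<1.72$ and
$\kappa-2e=1+\chi-4/(1+x)\le2.3$. For $x\le1$ this follows from $\chi<3.3$. For
$x\ge1$ it follows from $\chi\le6/(1+x)$, which is $(x-1)(58x-50)\ge0$. With
$\bar\kappa=2.3+2e$, inequality (\ref{disc}) becomes
$12.3^2<12[(6+e)(3.7-e)-2]$, and this holds for $0<e<1.72$.

For $N=2$, Eq.~(\ref{Delta}) simplifies to
\begin{equation}
\Delta=-3w^2+(7+\chi)w-B(B-1)+3e+\chi(B+e),\qquad
\chi=\frac{4(3x-B-2)}{3Bx^2-6x+B+2}.\label{GB}
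\end{equation}
It is negative if there are bounds $\chi\le\bar\chi$ and $e\le\bar e$, with
$\bar\chi>-3$, such that
\[
(7+\bar\chi)^2<12\left[B(B-1)-3\bar e-\bar\chi(B+\bar e)\right].
\]
For $B\ge3$ we have $\chi<1/4$, because $9x^2-54x+85>0$. The pair
$(\bar\chi,\bar e)=(\frac14,2)$ then settles $B\ge4$. For $B=3$ we cut the axis
at $x=1,\frac53,\frac73$. On the four successive intervals the pairs $(-1,2)$,
$(0,\frac12)$, $(\frac15,\frac13)$ and $(\frac14,\frac14)$ are valid bounds, and
each satisfies the inequality.

Only $N=2$, $d=7$ remains. There Eq.~(\ref{GB}) reads
\begin{equation}
\Delta=-3w^2+(7+\chi)w-\frac{6(x-2)^2}{3x^2-3x+2},\qquad
\chi=\frac{6x-8}{3x^2-3x+2}<1.\label{GB7}
\end{equation}
This is negative for the Maxwell field, where $w=5$. It is positive at $x=2$ for
$0<w<5/2$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For $N=2,3,4$ and $N\ge5$, let
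$d_*=6,12,30,\infty$ in the Maxwell theory and $d_*=7,12,30,\infty$ in the BI
theory. If $d=2N+1$ or $d>d_*$, there is exactly one critical point for all
values of the charge, the couplings and the rainbow functions.}\medskip

In these dimensions $\sigma$ rises from zero to a nondegenerate maximum $\tau_c$
and then falls to negative values. Each isotherm with $0<\tau<\tau_c$ has one van
der Waals loop. The spinodal pressure $\mathcal P(u,\sigma(u))$ rises and falls
with $\sigma$, and it is negative where $\sigma$ returns to zero. Hence, at
positive temperature, $C_Q$ is negative on exactly one interval of radii if
$0<P<P_c$, and on none if $P>P_c$. This proves the stability pattern observed in
Ref.~\cite{HDF} for $d=7$.

\subsection{Critical points of Lovelock-Maxwell black holes}

Let $\lambda=0$ and $2N+2\le d\le d_*$. On $(x_2,\infty)$ the function $F$ is
positive and vanishes at both ends. Put $\partial=x\,d/dx$ and
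$z_i=x/(x-x_i)$. At a stationary point of $F$, using $n\ge2N$,
\[
z\equiv z_1+z_2=n-N+\frac{\nu}{1+x}+\partial\ln L_1>2+\frac\nu{1+x}.
\]
Since $L_1$ has positive coefficients, $\partial^2\ln L_1\ge0$. At such a point,
therefore,
\[
\partial^2\ln F\le-\sum_iz_i(z_i-1)+\frac{\nu x}{(1+x)^2}
\le-\frac{z(z-2)}{2}+\frac{\nu x}{(1+x)^2}<0 .
\]
So $F$ has a single stationary point on $(x_2,\infty)$, a maximum $c_*$ that
depends only on $N$ and $d$. Adding the outer critical point, we obtain the exact
count.

\medskip\noindent\textbf{Result 2.} \emph{For $2N+2\le d\le d_*$, the Maxwell
theory has three, two or one critical points according as $c<c_*$, $c=c_*$ or
$c>c_*$.}

\subsection{Critical points of Lovelock-BI black holes\label{sec:BI}}

Let $\lambda>0$. We treat $N\ge3$ with $1\le B\le\nu$, and also
$(N,d)=(2,6),(3,10),(3,11),(3,12)$. All these cases satisfy Eq.~(\ref{window}).
We will show that
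\begin{equation}
\dot F\ \text{has at most three zeros on}\ (x_2,\infty),\
\text{and at most two if}\ B=1,\label{three}
\end{equation}
counted with multiplicity. Our tool is Descartes' rule for power series
\cite{PS}: the number of positive zeros inside the circle of convergence, with
multiplicity, is at most the number of sign changes of the coefficients.

For a quadratic $Z=Z_0+Z_1x+Z_2x^2$, let $\hat Z=2Z_0+Z_1x$ and
$\mathcal C_\zeta[Z]=(1+x)(\zeta Z-\hat Z)+\nu Z$. This cubic has the
coefficients
\[
a_0=(\zeta+\nu-2)Z_0,\quad a_1=(\zeta+\nu-1)Z_1+(\zeta-2)Z_0,\quad
a_2=(\zeta+\nu)Z_2+(\zeta-1)Z_1,\quad a_3=\zeta Z_2 .
\]
Put $s_k=x_1^k+x_2^k$ and $b(x)=(1+x)(1+y)(L_1+yL_0)$. For $x>x_2$,
Eq.~(\ref{F}) gives
\begin{equation}
\Pi\equiv b\,\partial\ln F=b\sum_{k\ge1}s_kx^{-k}-C_0+yC_1-y^2C_2,\label{Pi}
\end{equation}
where
\begin{gather*}
C_0=\mathcal C_{B+\nu}[L_1],\qquad C_2=\mathcal C_{(B-1)/2}[L_0],\qquad
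C_1=(1+x)U-\nu(L_0+L_1),\\
U=(n/2+N)L_1-(2n-N)L_0+\hat L_0+\hat L_1 .
\end{gather*}
Let $\varrho=s_2/s_1$. We need two properties, which are verified below.
\begin{itemize}
\item[(a)] For both $C_0$ and $C_2$, one has
$\varrho a_j+s_1(Z_j+Z_{j-1})>a_{j-1}$ for $j=1,2$.
\item[(b)] When the terms of $C_1(x_2)$ are added from the highest power down,
all partial sums are positive.
\end{itemize}

Write $\Pi=\sum_j\pi_jx^j$. Negative coefficients can occur only in the three
blocks $0\le j\le3$, $n\le j\le n+3$ and $2n\le j\le2n+3$, which are disjoint
because $n\ge4$. Since $s_{k+1}\ge\varrho s_k$, the coefficients $o_j$ of the
first term of Eq.~(\ref{Pi}) obey $o_{j-1}\ge\varrho o_j+s_1b_j$, where $b_j$ are
the coefficients of $b$. By (a), $\pi_j\ge0$ implies $\pi_{j-1}>0$ for
$j=1,2,2n+1,2n+2$. Hence the negative coefficients are consecutive within the
lowest block, and also within the highest. For $B\ge2$ the leading coefficient
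$\pi_{2n+3}$ is negative. For $B=1$ it vanishes, and $\pi_{2n+2}>0$ because
$s_1=m-3/m>\nu$. The highest block then has no negative coefficient.

Now consider
\[
\frac{\Pi}{1-x_2/x}=\sum_jS_j\left(\frac{x}{x_2}\right)^j,\qquad
S_j=\sum_{i\ge j}\pi_ix_2^i .
\]
Let $4\le j\le n+3$. The part $y^2(1+x)L_0$ of $b$, multiplied by the terms
$k=1,\dots,n-3$, contributes at least $(n-3)y^2(1+x)L_0$ to $S_j$, evaluated at
$x_2$. This outweighs $y^2C_2$, since $C_2<(n/2-1)(1+x)L_0$. Together with (b),
we get $S_j>0$ in this range.

Read the sequence $S_j$ with $j$ decreasing. Above this range it first falls from
zero and then rises, which gives at most one sign change, and none if $B=1$.
Below this range its negative increments are consecutive, which gives at most two
more. This proves Eq.~(\ref{three}), given (a) and (b).

We verify (a) for $N\ge3$ and $1\le B\le\nu$. Here
\begin{equation}
s_1\ge x_2\ge\varrho=\frac AB-\frac3m-\frac{2A}{mA-3B}
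\ge\frac AB-\frac6m\ge\frac95 .\label{rho}
\end{equation}
It is enough to prove (a) with $s_1$ replaced by $\varrho$. The case $j=1$
follows from $Z_1\ge Z_0$. The case $j=2$ reads
\[
\varrho\left[(\zeta+\nu+1)Z_2+\zeta Z_1\right]>(\zeta+\nu-1)Z_1+(\zeta-2)Z_0 .
\]
For $Z=L_1$ we have $\zeta>\nu$, $Z_0\le Z_2$ and $Z_1\le3Z_2$. The left side is
then at least $\frac95\zeta(Z_1+Z_2)>\zeta(2Z_1+Z_0)$, which suffices. For
$Z=L_0$ we have $\varrho Z_2\ge mA-6B\ge Z_1-3\nu$. The difference of the two
sides is then at least $2Z_1-3\nu(\zeta+\nu+1)$. This is positive, because
$Z_1>4\nu^2$ and $\zeta+\nu+1\le2\nu$.

For (b) in the same range, the coefficients of $U$ are nonnegative, since
$L_1\ge2L_0$ coefficientwise and $n\le3N$. The leading one is
$U_2=\frac m2(2m^2+2mB-2B^2+m+3B)\ge m^3$. For $x\ge9/5$, we find
\[
\nu(L_0+L_1)\le m^3\left(\tfrac12+\tfrac94x+\tfrac54x^2\right)<U_2(x^3+x^2),
\]
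and (b) follows. In the four remaining cases $s_1\ge6/5$ and
$x_2\ge\varrho\ge3/5$, and both properties can be read from
Table~\ref{tab:coef}.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
$(N,d)$&$L_0$&$L_1$&$C_0$&$C_1$&$C_2$\\ \hline
$(2,6)$&$(3,6,3)$&$(7,22,15)$&$(7,44,67,30)$&$(20,82,104,42)$&$(-3,-6,-3,0)$\\
$(3,10)$&$(7,30,15)$&$(15,78,55)$&$(75,513,697,275)$&$(14,106,314,190)$&$(7,53,45,15)$\\
$(3,11)$&$(8,36,20)$&$(17,90,65)$&$(102,698,970,390)$&$\frac12(15,133,557,375)$&$(12,86,88,30)$\\
$(3,12)$&$(9,42,25)$&$(19,102,75)$&$(133,911,1287,525)$&$(-1,13,221,175)$&$(18,126,142,50)$\\
\hline
\end{tabular}
\caption{Coefficients in increasing powers of $x$.}\label{tab:coef}
\end{table}

By Eq.~(\ref{three}) and Sec.~\ref{sec:outer}, there are at most five critical
points, and at most four if $B=1$. The latter bound is attained. For $B=1$, $F$
tends to $2\sqrt\lambda$ from below, because $\Pi>0$ at large $x$. For small
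$\lambda$ it also takes a value near $c_*>2\sqrt\lambda$. A value of $c$ slightly
below $2\sqrt\lambda$ is then taken three times on $(x_2,\infty)$.

Finally, consider $N=2$, $d=7$. For $x<1$, Eq.~(\ref{GB7}) has $\chi<-1$ and a
last term below $-3$, so $\Delta<-3(w-1)^2\le0$. For $x>1$ we use
\[
\tfrac13(3x^2-3x+2)(1+y)^2\Delta=-2(x-2)^2y^2+(31x^2-9x-6)y-(42x^2-58x+48).
\]
After multiplication by $(1-1/x)^{-3}$, the coefficient of $x^{12-j}$ is
\[
-\lambda^2(j^2-5j+2)+\lambda(8i^2+45i+31)-(16l^2+10l+42),\qquad i=j-5,\quad l=j-10,
\]
where a term with negative $i$ or $l$ is omitted. This is negative for $j=0$ and
positive for $1\le j\le4$. For $j\ge5$ we divide it by
$j^2-5j+2=i^2+5i+2=l^2+15l+52>0$. The second and third terms then become
nonincreasing sequences. There are thus at most two sign changes. Since
$\Delta<0$ at both ends of the axis, $F$ has at most three monotone pieces.

If $k$ phases coexist, $G$ has at least $2k-1$ stationary points. Two
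applications of Rolle's theorem, with Eqs.~(\ref{G}) and (\ref{spin}), give at
least $2k-3$ critical points. We conclude as follows.

\medskip\noindent\textbf{Result 3.} \emph{The BI theory has at most five critical
points and four coexisting phases if $N\ge3$ and $2N+3\le d\le3N$, or if $N=3$
and $9\le d\le12$. In $d=2N+2$ the bounds are four and three. For $N=2$, $d=7$
they are three and three. The Maxwell theory never has more than three coexisting
phases.}

\section{Phase coexistence in Lovelock gravity's rainbow\label{sec:coex}}

\subsection{Triple points}

Let $2N+2\le d\le d_*$. We first choose a point $u_f$ that is not a maximum of
$\sigma$ for any $c$. If Eq.~(\ref{window}) holds, we take $u_f=u_1$, where
$\dot\sigma<0$. For $N=2$, $d=7$, we take $u_f^2=2$ and choose $\lambda$ so that
$w<5/2$ there. Then $\dot F(u_f)>0$, so a stationary point of $\sigma$ at $u_f$
is a strict minimum.

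Since $\sigma_0$ is unbounded, the global maxima of $\sigma$ lie to the right of
$u_f$ for some small $c=c_0$. If $B=1$, we fix $c_0$ at $\lambda=0$ and then allow
any $0\le\lambda<c_0^2/4$. This is legitimate because $\sigma$ increases with
$\lambda$ and stays below $\sigma_0$. For large $c$ the global maxima lie to the
left of $u_f$. The values $c\ge c_0$ with a global maximum on a given side form a
closed set. By connectedness, for some $c$ the maximal value $\tau_*$ is attained
at two points $u_a<u_f<u_b$. We fix this $c$. Then $\sigma>0$ on $[u_a,u_b]$, and
for $\tau,p>0$ the phases exist and stay in a compact set, locally uniformly in
$\tau$ and $p$.

Let $\tau_3$ be the lowest temperature at which, for some $p$, there is a phase
in $[u_a,u_b]$. It is attained by compactness, and it is positive since phases
have $\tau\ge\sigma$. The property that \emph{all} phases lie in $(u_a,u_b)$ is
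open in $(\tau,p)$. It holds at $\tau_*$ for a suitable $p$, because that
isotherm is strictly increasing. Hence $\tau_3<\tau_*$, and neither $u_a$ nor
$u_b$ is a phase at $\tau_3$.

Suppose that the phase found at $\tau_3$ coexists with no phase below $u_a$.
After a small decrease of $p$, all phases lie near the leftmost old phase, and
thus in $(u_a,u_b)$. We could then lower the temperature, which is a
contradiction. A small increase of $p$ shows in the same way that there is a
coexisting phase above $u_b$. Finally, Eq.~(\ref{pmax}) applies with $u_c=u_a$,
since $u_a^2<1$, or $u_a^2<2$ for $N=2$, $d=7$. Combining this with Result~1, we
obtain the next statement.

\medskip\noindent\textbf{Result 4.} \emph{In both theories and at every order,
at least three phases coexist for some choice of parameters if and only if
$2N+2\le d\le d_*$. This can be arranged with $T>0$ and $0<p<a$.}

\subsection{Quadruple points}

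Let $B\ge2$ and assume Eq.~(\ref{three}). We show that a quadruple point exists
whenever there are $w_0\in(0,n)$ and $X>x_2$ such that
\begin{equation}
\Delta(x,w_0)>0\ \ \text{for}\ x_2<x\le X,\qquad \kappa(X)\le B,\qquad
\left(\sigma_0-\frac{\dot\sigma_0}{h}\right)_{x=X}>\sigma_0(u_1).\label{hyp}
\end{equation}
The idea is to follow an inner critical point as $\lambda$ grows, until it
coexists with both a larger and a smaller black hole, and to split it into two
phases.

\emph{A stable inner critical point.} Let $u_*(\lambda)$ be the point where
$w=w_0$. It decreases with $\lambda$. Choose $\lambda_1$ so that $u_*^2=X$, and
let $c_s$ be the maximum of $F$ on $[u_*,\infty)$. Since $\dot F(u_*)>0$, we have
$c_s>F(u_*)$. Beyond $u_*$ the function $\dot\sigma_0/(h\theta)$ exceeds $F$. It
is also decreasing there: $\kappa$ decreases on $(x_2,\infty)$, so its logarithmic
derivative is $\kappa-\gamma+H/h\le B-\gamma+e<0$. Hence
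$c_s\theta<\dot\sigma_0/h$ at $u_*$.

At $c=c_s$, Eq.~(\ref{hyp}) now gives $\sigma(u_*)>\sigma_0(u_1)$, and
$\sigma_0(u_1)$ bounds $\sigma$ on $(0,u_2]$. Moreover, $\sigma$ is nonincreasing
beyond $u_*$, with $\dot\sigma(u_*)<0$. Every global maximum $u_s$ of $\sigma$
therefore lies in $(u_2,u_*)$. From $F(u_s)=c_s>F(u_*)$, we see that $\dot F$ is
negative somewhere in this interval. It is positive just above $u_2$ and at
$u_*$, and negative at large $u$. By Eq.~(\ref{three}), it has exactly two zeros
$u_-<u_+$ in $(u_2,u_*)$, both simple. It follows that $u_s$ is unique and that
$u_-<u_s<u_+$.

\emph{A triangle of critical points.} Now increase $\lambda$. While $u_*>u_2$, we
still have $\dot F(u_*)>0$ and a zero of $\dot F$ beyond $u_*$. Also, $\Delta>0$
on an interval above $x_2$ that does not depend on $w$, because $\kappa\to\infty$
at $x_2$. The zeros $u_\pm(\lambda)$ are thus trapped in a shrinking interval. By
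Eq.~(\ref{three}), they move continuously until they merge in a double zero at
some $\lambda_2$. The set
\[
\mathcal O=\{(u,\lambda):\ \lambda_1\le\lambda\le\lambda_2,\
u_-(\lambda)\le u\le u_+(\lambda)\}
\]
is a curvilinear triangle, with $\dot F<0$ away from the two sides $u=u_\pm$.

For $(u,\lambda)\in\mathcal O$ and small $\eta>0$, we determine $p$, $\tau$ and
$c$ from
\begin{equation}
G'(u)=G'(u+\eta)=0,\qquad G(u)=G(u+\eta).
\end{equation}
These equations are linear in the unknowns. Written as divided differences, they
extend continuously to $\eta=0$, where they become $G'=G''=G'''=0$. That system
is nonsingular, with solution $c=F(u)>0$,
$\tau=\sigma_0-\dot\sigma_0/\gamma>0$ and $p=\mathcal P(u,\tau)$. The solution
therefore exists and is continuous for all small $\eta\ge0$. We can write
\begin{equation}
G(v)-G(u)=(v-u)^2(v-u-\eta)^2\,\Xi(v),\label{Xi}
\end{equation}
with $\Xi$ continuous in $(v,u,\lambda,\eta)$. At $\eta=0$, the value
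$\Xi(u)=G''''(u)/24$ has the sign of $-\dot F(u)$. Define the continuous
functions
\[
\ell_-=\min_{\delta\le v\le u}\Xi(v),\qquad
\ell_+=\min_{u+\eta\le v\le1/\delta}\Xi(v).
\]
We fix $\delta$ so small that $\Xi\ge0$ on $[\delta,1/\delta]$ implies $\Xi\ge0$
everywhere. This is possible uniformly on our compact family. At large $v$, $G$
is increasing. At small $v$, $G\to-\infty$ when $p\le0$, so the assumed
inequality keeps $p$ above a positive constant, and $G$ is then decreasing on
$(0,\delta]$.

\emph{Signs on the boundary.} At $\eta=0$ we have
\begin{equation}
G'(v)=v^{-n-2}\int_u^vD(s)\left[\sigma(u)-\sigma(s)\right]ds .\label{Gc}
\end{equation}
On the side $u=u_-$, including the apex, $F<c$ just to the left of $u$. There
$\sigma>\sigma(u)$, and Eq.~(\ref{Gc}) gives $\ell_-<0$. Likewise, on the side
$u=u_+$ we have $F>c$ just to the right of $u$, and $\ell_+<0$.

On the base $\lambda=\lambda_1$, take $u\in(u_-,u_s]$, so that $c\ge c_s$. Then
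$\sigma$ decreases on $[u,u_s]$. For $v>u_s$, the difference
$\sigma(v)-\sigma(u_s)$ is negative at $c_s$ and decreases with $c$. Hence
$\sigma(v)<\sigma(u)$ for all $v>u$. With Eq.~(\ref{Gc}) and $\Xi(u)>0$, this
gives $\ell_+>0$. The mirror argument gives $\ell_->0$ for $u\in[u_s,u_+)$.

Extend each side slightly along the base. The boundary of $\mathcal O$ then
consists of four consecutive closed arcs, on which, respectively,
\[
\ell_+>0,\qquad \ell_-<0,\qquad \ell_+<0,\qquad \ell_->0 .
\]
These inequalities persist for small $\eta>0$. By the Poincar\'e-Miranda theorem
\cite{Miranda}, two continuous functions on a square have a common zero if the
first has opposite signs on one pair of opposite sides and the second on the
other pair. So for every small $\eta>0$ there is a point of $\mathcal O$ with
$\ell_-=\ell_+=0$.

As $\eta\to0$, these points accumulate only in the interior of $\mathcal O$,
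where $\Xi(u)>0$. For small $\eta$, therefore, $\Xi$ is positive on $[u,u+\eta]$,
is nonnegative everywhere, and vanishes on each side of that interval. By
Eq.~(\ref{Xi}), $G$ has four distinct global minimizers.

Rolle's theorem places five critical points between the extreme phases. The first
must be the outer critical point $u_c$, and $\tau=\sigma(v)$ for some $v<u_c$.
Equation~(\ref{pmax}) then gives $p<a$.

\emph{Verification of Eq.~(\ref{hyp}).} First let $N\ge3$ and
$2\le B\le1+2m/9$, which implies $B\le\nu$. For $x>x_2$, Eq.~(\ref{rho}) gives
$e\le(m-1)/(1+x)<B$. Also $\kappa-1>2s_1/x>2e/B$, since $s_1>(m-1)/B$. With
$w_0=B$, we obtain
\[
\Delta(x,B)>-\left[2B-1+\left(1-\tfrac2B\right)e\right](2B+e)+2mB
\ge B\left[2m-9(B-1)\right]\ge0 .
\]
The other two conditions hold for large $X$, because $\kappa\to1$ and
$\sigma_0-\dot\sigma_0/h\sim(1-1/B)\sigma_0\to\infty$. This includes $N=3$,
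$d=9$.

For $N=3$ and $d=10,11,12$ we take $w_0=2$. Then
\[
\Delta(x,2)=10+B-B^2+(B+2+e)\,\Gamma+3e+\frac{8}{(1+x)(1+5x)},\qquad
\Gamma=\sum_{i=1}^2\frac{2x_i}{x-x_i}-\frac4{1+x}.
\]
The function $(1+x)\Gamma$ decreases for $x>x_2$. If $\Gamma(X)>0$, then
$\Delta(x,2)$ decreases on $(x_2,X]$, and it is enough to test it at $X$.
Table~\ref{tab:X} lists the required values. In the closest case, $d=12$, the
last inequality of Eq.~(\ref{hyp}) is the rational inequality
$\frac{32}{5}\left(\frac{17}{9}-\frac{325}{6309}\right)^2>\frac{108}{5}$.

\begin{table}[h]
\begin{tabular}{ccccccccc}
\hline\hline
$d$&$x_1$&$x_2$&$X$&$\Gamma(X)$&$\Delta(X,2)$&$\kappa(X)$&
$(\sigma_0-\dot\sigma_0/h)_X$&$\sigma_0(u_1)$\\ \hline
$10$&$1/3$&$7/5$&$9$&$0.045$&$4.99$&$1.53$&$3.5710$&$3.4641$\\
$11$&$2/5$&$1$&$4$&$0.089$&$0.14$&$2.08$&$4.1356$&$4.0477$\\
$12$&$3/5$&$3/5$&$8/5$&$0.862$&$0.20$&$3.84$&$4.6482$&$4.6476$\\
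\hline
\end{tabular}
\caption{The conditions (\ref{hyp}) for $N=3$. Decimals are rounded values of the
closed expressions in the text.}\label{tab:X}
\end{table}

Together with Result~3, this proves our main statement.

\medskip\noindent\textbf{Result 5.} \emph{Let $N=3$ and $9\le d\le12$, or let
$N\ge3$ and $2N+3\le d\le(22N+16)/9$. For any $\alpha>0$ and any values of the
rainbow functions, there are $q$ and $\beta$ for which the BI theory has a
quadruple point with $T>0$ and $0<p<a$. In these dimensions the largest number of
coexisting phases is exactly four, and the largest number of critical points is
exactly five.}\medskip

At second and third order, Results 1--5 cover every dimension. They are collected
in Table~\ref{tab:main}.

\begin{table}[h]
\begin{tabular}{l|cccc|cccc}
\hline\hline
&\multicolumn{4}{c|}{$N=2$}&\multicolumn{4}{c}{$N=3$}\\
$d$&\ $5$\ &\ $6$\ &\ $7$\ &\ $\ge8$\ &\ $7$\ &\ $8$\ &\ $9$--$12$\ &\ $\ge13$\\ \hline
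Maxwell, critical points&1&3&1&1&1&3&3&1\\
Maxwell, coexisting phases&2&3&2&2&2&3&3&2\\
BI, critical points&1&4&3&1&1&4&5&1\\
BI, coexisting phases&2&3&3&2&2&3&4&2\\ \hline
\end{tabular}
\caption{Largest numbers of critical points and of coexisting phases. Every entry
is attained.}\label{tab:main}
\end{table}

\section{Conclusion}

We have determined, at every Lovelock order with binomial couplings, the
dimensions in which charged spherical AdS black holes have only a van der Waals
transition. Apart from $d=2N+1$, they are given by $(5-N)d>6(N+1)$. The single
exception is the seven-dimensional Gauss-Bonnet theory, where the BI field
creates a triple point that is absent for the Maxwell field.

For the third order theory of Ref.~\cite{HDF}, a single transition is the whole
picture in $d=7$ and $d\ge13$, and in no other dimension. With a BI field, four
black holes can coexist exactly when $9\le d\le12$. This needs only the two
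couplings $\alpha$ and $\beta$, and it cannot happen at second order. The rainbow
functions rescale the charge, temperature and radius at which these phenomena
occur, and leave the classification unchanged.

Some questions remain open. For the BI theory with $N\ge4$, we have not decided
whether quadruple points exist in $(22N+16)/9<d\le d_*$, and our bound on the
number of phases does not cover $3N<d\le d_*$. The existence proofs do not give
numerical coordinates for the multiple points. We have also compared only static
spherical black holes at fixed charge, and have not examined their dynamical
stability.

\end{document}
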